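\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\triv}{\mathbf{1}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Character tables of fusion systems]{Character tables and centraliser orders of saturated fusion systems}
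\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Semeraro's conjecture, which expresses the determinant of the
character table of a saturated fusion system in terms of orders of
centralisers. We establish the same formula for real-valued characters and,
at odd primes, for characters with values in any given field. The proofs rest
on the fact that averaging a character over the conjugacy classes of the fusion
system introduces only denominators prime to $p$. As applications, we determine
the elementary divisors of the Cartan matrix and, for odd $p$, the index in
Artin's induction theorem for fusion systems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sIntro}

Let $\cF$ be a saturated fusion system on a finite $p$-group $S$. A class
function on $S$ is \emph{stable} if it is constant on $\cF$-conjugacy classes,
and the stable virtual characters form a subring
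$$
  \Char(\cF)\quad\subseteq\quad\Char(S)
$$
of the character ring of $S$. It is the Grothendieck ring of complex vector
bundles on the classifying space of $\cF$ \cite{CCM}, and its $\Z$-rank is the
number $k$ of $\cF$-classes of elements of $S$ \cite{BC}. Pick a $\Z$-basis
$\chi_1,\dots,\chi_k$ of this ring, and class representatives $x_1,\dots,x_k$
whose centralisers in $S$ are as large as possible. The matrix
$X(\cF)=(\chi_i(x_j))$ is called a \emph{character table} of $\cF$.

When all fusion comes from $S$ itself, column orthogonality gives
\begin{equation}\label{eqconj}
  |\det X(\cF)|^2=\prod_{j=1}^k|C_S(x_j)|.
\end{equation}
In general $\Char(\cF)$ has no orthonormal basis, and that argument is not
available. Semeraro conjectured that \eqref{eqconj} nevertheless holds for every
saturated fusion system \cite{Law,LS}. Lawrence \cite{Law} proved this when
$\cF$ is the fusion system of a finite group on a Sylow subgroup, and showed
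that the left-hand side is always a power of $p$. Lawrence and Semeraro
\cite{LS} verified it for the simple fusion systems with $|S|\le p^4$. The
difficulty lies with exotic fusion systems, such as those of Benson and Solomon
\cite{LO}, which do not come from a finite group with Sylow subgroup $S$.

We settle the conjecture in general:

\begin{theorem}[=Theorem \ref{thmmain}]\label{intro1}
Formula \eqref{eqconj} holds for every saturated fusion system $\cF$ on a
finite $p$-group $S$.
\end{theorem}

In particular, a single determinant decides whether $k$ given stable characters
form a basis of $\Char(\cF)$. We also find the cokernel of the Cartan matrix
$(\langle\chi_i,\chi_j\rangle)$: it is a sum of cyclic groups whose orders are
the prime-to-$p$ parts of the sizes of the $\cF$-classes (Theorem
\ref{thmcartan}).

As in \cite{Law}, the main point is that $p$ does not divide the determinant of
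the Cartan matrix. We deduce this from the following integrality statement.

\begin{theorem}[=Theorem \ref{thmaverage}(1)]\label{intro2}
Let $\cF$ be saturated and let $\chi$ be any character of $S$. Then the function
$$
  x\longmapsto\frac{1}{|x^\cF|}\sum_{y\in x^\cF}\chi(y)
$$
becomes a virtual character after multiplication by an integer prime to $p$.
\end{theorem}

The proof, in \S\ref{sAverage}, uses saturation only through the characteristic
biset of Broto, Levi and Oliver \cite{BLO}, a notion due to Linckelmann and Webb.
This biset gives a sum of `$\Ind\Res$' maps on $\Char(S)$. Its composite with its
own adjoint turns out to be the averaging operator times a $p$-local unit.
Theorem \ref{intro2} is the counterpart for characters of Reeh's theorem
\cite{ReehT} on averaging marks in the Burnside ring, and it can also be derived
from the properties of Ragnarsson's characteristic idempotent \cite{Rag}.

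Averaging commutes with the Galois action, and in \S\ref{sRational} this lets us
go beyond the conjecture. Let $\zeta$ be a root of unity whose order is the
exponent of $S$, and let $K\subseteq\Q(\zeta)$ be a subfield. The $K$-valued
stable virtual characters have their own square table $X_K(\cF)$, whose columns
are indexed by the \emph{$K$-classes} defined below.

\begin{theorem}[=Theorem \ref{thmK}]\label{intro3}
Let $\cF$ be saturated, and suppose that $\Gal(\Q(\zeta)/K)$ is cyclic. Then
$$
  |\det X_K(\cF)|^2=\prod_x|C_S(x)|,
$$
where $x$ runs over fully centralised representatives of the $K$-classes.
\end{theorem}

The hypothesis holds for every $K$ when $p$ is odd, and for real-valued
characters at every prime. For odd $p$ and $K=\Q$, the theorem computes the
volume of the lattice of stable permutation characters, and hence the index in
Artin's induction theorem for $\cF$ (Corollary \ref{corartin}). The examples in
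\S\ref{sExamples} show that neither saturation nor the cyclicity hypothesis can
be dropped.

\subsection*{Notation}

We fix a prime $p$, a non-trivial finite $p$-group $S$ of exponent $e$, and a
fusion system $\cF$ on $S$; see \cite{AKO} for the definitions. Elements
$x,y\in S$ are \emph{$\cF$-conjugate} if $y=\varphi(x)$ for some
$\varphi\in\Hom_\cF(\langle x\rangle,S)$. We write

\smallskip

\begin{tabular}{lll}
  $x^S$, $x^\cF$ & = & the $S$-conjugacy class and the $\cF$-conjugacy class of $x$,\\
  $\zeta$        & = & a primitive $e$-th root of unity,\\
  $\cO$          & = & $\Z[\zeta,1/p]$,\\
  $\Char(\cF)$   & = & the ring of stable virtual characters of $S$,\\
  $\Char_K(\cF)$ & = & its subring of $K$-valued elements,\\
  $\langle f,g\rangle$ & = & $|S|^{-1}\sum_{x\in S}f(x)\overline{g(x)}$,\\
  $\disc L$      & = & the determinant of the Gram matrix of a lattice $L$,\\
  $L_{(p)}$      & = & $L\otimes\Z_{(p)}$,\\
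  $n_p$          & = & the $p$-part of a positive rational number $n$.
\end{tabular}

\smallskip

\noindent
An element $x$ is \emph{fully centralised} if $|C_S(x)|\ge|C_S(y)|$ for all
$y\in x^\cF$.

We identify $\Gal(\Q(\zeta)/\Q)$ with $(\Z/e\Z)^\times$. For $a$ in this group,
$x\mapsto x^a$ is a bijection of $S$ that permutes the $\cF$-classes. It induces
a $\bC$-linear operator $(\psi^af)(x)=f(x^a)$ on class functions, which agrees
with Galois conjugation on virtual characters. For a subfield
$K\subseteq\Q(\zeta)$, the \emph{$K$-class} of $x$ is the union of the classes
$(x^a)^\cF$ with $a\in\Gal(\Q(\zeta)/K)$.

\section{Basic facts}
\label{sBasic}

In this section $\cF$ need not be saturated. For $K=\Q(\zeta)$, Lemma
\ref{lemaway} and Corollary \ref{corgram} are essentially contained in \cite{BC}
and \cite{Law}. We include proofs because we need them for every subfield $K$.

\begin{lemma}\label{lemaway}
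The natural map identifies $\Char_K(\cF)\otimes\cO$ with the module of all
functions $S\to\cO$ that are constant on $K$-classes.
\end{lemma}

\begin{proof}
The indicator function of $x^S$ is
$|C_S(x)|^{-1}\sum_{\chi\in\Irr(S)}\overline{\chi(x)}\chi$. So
$\Char(S)\otimes\cO$ is the module of all $\cO$-valued class functions, and the
same holds for every subgroup of $S$. Now $\Char_K(\cF)$ is the common kernel of
the finitely many $\Z$-linear maps
$$
\begin{array}{lll}
  \Char(S)\to\Char(P), & \chi\mapsto\Res_P\chi-\chi\circ\varphi
     & (P\le S,\ \varphi\in\Hom_\cF(P,S)),\\[2pt]
  \Char(S)\to\Char(S), & \chi\mapsto\chi-\psi^a\chi
     & (a\in\Gal(\Q(\zeta)/K)).
\end{array}
$$
As $\cO$ is flat over $\Z$, the module $\Char_K(\cF)\otimes\cO$ is the common
kernel of the same maps on $\cO$-valued class functions. This is the assertion.
\end{proof}

Thus the rank of $\Char_K(\cF)$ is the number $r$ of $K$-classes. Let
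$\chi_1,\dots,\chi_r$ be a $\Z$-basis, and let $L_1,\dots,L_r$ be the
$K$-classes, with representatives $x_1,\dots,x_r$. Put
$$
  X_K(\cF)=(\chi_i(x_j))_{i,j},\qquad X(\cF)=X_{\Q(\zeta)}(\cF).
$$
The absolute value of the determinant does not depend on these choices.

\begin{corollary}\label{corgram}
The number $|\det X_K(\cF)|^2$ is a power of $p$, and
$$
  \disc\Char_K(\cF)=|\det X_K(\cF)|^2\prod_{j=1}^r\frac{|L_j|}{|S|}.
$$
\end{corollary}

\begin{proof}
Write $X=X_K(\cF)$. Every element of $\Gal(\Q(\zeta)/\Q)$ permutes the columns
of $X$, so it fixes $\det X$ up to sign. Hence $|\det X|^2=\pm(\det X)^2$ is a
non-negative rational integer. By Lemma \ref{lemaway} it is a unit of $\cO$, so
it is a power of $p$. Finally, the Gram matrix of the $\chi_i$ is
$XW\overline{X}^{\,t}$, where $W$ is diagonal with entries $|L_j|/|S|$.
\end{proof}

\begin{lemma}\label{lemunit}
Let $u\in\Char(\cF)$ be $\Z$-valued, with $p\nmid u(1)$. Then no value of $u$ is
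divisible by $p$, and $u$ is a unit of the ring $\Char(\cF)_{(p)}$.
\end{lemma}

\begin{proof}
We have $u(x)\equiv u(1)\pmod{1-\zeta}$ for every $x\in S$. Both sides are
integers, so they are congruent modulo $p$. The eigenvalues of multiplication by
$u$ on $\Char(\cF)\otimes\bC$ are values of $u$. So this map has determinant
prime to $p$, and is therefore bijective on $\Char(\cF)_{(p)}$.
\end{proof}

\section{$\Char(\cF)$ as an orthogonal summand}
\label{sAverage}

From now until the end of \S\ref{sRational}, we assume that $\cF$ is saturated.

For $P\le S$ and an injective homomorphism $\varphi\colon P\to S$, let
$S\times_{(P,\varphi)}S$ be the quotient of the $(S,S)$-biset $S\times S$ by the
relations $(sg,t)\sim(s,\varphi(g)t)$ for $g\in P$.

\begin{proposition}[\cite{BLO}, Proposition 5.5]\label{propbiset}
There is a finite $(S,S)$-biset $\Omega$ with the following properties.
\begin{enumerate}
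\item[(a)] $\Omega\cong\coprod_i S\times_{(P_i,\varphi_i)}S$ for some subgroups
$P_i\le S$ and some $\varphi_i\in\Hom_\cF(P_i,S)$.
\item[(b)] For every $P\le S$ and $\varphi\in\Hom_\cF(P,S)$, restricting the left
action on $\Omega$ along $\varphi$ and along the inclusion gives isomorphic
$(P,S)$-bisets.
\item[(c)] $|\Omega|/|S|\equiv1\pmod p$.
\end{enumerate}
\end{proposition}

Fix such a biset, and put $n=|\Omega|/|S|=\sum_i[S:P_i]$. Define three operators
on the complex class functions of $S$ by
\begin{gather*}
  Tf=\sum_i\Ind_{P_i}^S(f\circ\varphi_i),\qquad
  T^*f=\sum_i\Ind_{\varphi_i(P_i)}^S(f\circ\varphi_i^{-1}),\\
  (Ef)(x)=\frac{1}{|x^\cF|}\sum_{y\in x^\cF}f(y).
\end{gather*}
The last of these is the orthogonal projection onto the space of stable class
functions.

\begin{lemma}\label{lemT}
The operators $T$ and $T^*$ have the following properties.
\begin{enumerate}
\item They are adjoint to each other.
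\item Each preserves $\Char(S)$ and the set of $\Z$-valued class functions.
\item Each commutes with multiplication by stable class functions.
\item $(Tf)(1)=(T^*f)(1)=nf(1)$ for every class function $f$.
\item $Tf$ is stable for every class function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying Frobenius reciprocity twice, we get
$$
  \langle\Ind_{P_i}^S(f\circ\varphi_i),g\rangle
  =\frac1{|P_i|}\sum_{x\in P_i}f(\varphi_i(x))\overline{g(x)}
  =\langle f,\Ind_{\varphi_i(P_i)}^S(g\circ\varphi_i^{-1})\rangle.
$$

(2) Composition with a homomorphism preserves virtual characters and $\Z$-valued
class functions. So does induction, since $(\Ind_P^Sh)(x)$ is the sum of
$h(s^{-1}xs)$ over the cosets $sP$ fixed by $x$.

(3) If $g$ is stable, then $g\circ\varphi_i=\Res_{P_i}g$ and
$g\circ\varphi_i^{-1}=\Res_{\varphi_i(P_i)}g$. Now use the identity
$\Ind_P^S(h\cdot\Res_Pg)=g\cdot\Ind_P^Sh$.

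(4) Induction from $P$ multiplies the value at $1$ by $[S:P]$.

(5) By linearity, we may assume that $f$ is the character of a $\bC S$-module
$V$. By (a), $Tf$ is the character of $\bC[\Omega]\otimes_{\bC S}V$. By (b), the
restrictions of this module along any $\varphi\in\Hom_\cF(P,S)$ and along the
inclusion of $P$ are isomorphic.
\end{proof}

The operator $T$ need not vanish on the orthogonal complement of the stable
functions. Composing it with $T^*$ repairs this.

\begin{proposition}\label{propTT}
The function $u=TT^*\triv$ is a $\Z$-valued element of $\Char(\cF)$ with
$u(1)=n^2$. For every class function $f$,
$$
  TT^*f=u\cdot Ef.
$$
\end{proposition}

\begin{proof}
The claims about $u$ follow from parts (2), (4) and (5) of Lemma \ref{lemT}.
Write $f=Ef+g$, so that $g$ is orthogonal to all stable functions. By (1) and
(5), every class function $h$ satisfies
$$
  \langle T^*g,h\rangle=\langle g,Th\rangle=0,
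$$
so $T^*g=0$. Since $Ef$ is stable, (3) now gives
$TT^*f=TT^*(Ef\cdot\triv)=Ef\cdot u$.
\end{proof}

\begin{theorem}\label{thmaverage}
Let $\cF$ be a saturated fusion system on $S$. Then
\begin{enumerate}
\item $E$ maps $\Char(S)_{(p)}$ onto $\Char(\cF)_{(p)}$;
\item $E$ maps $\Z_{(p)}$-valued class functions to $\Z_{(p)}$-valued class
functions.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $p\nmid n$ by (c), so Lemma \ref{lemunit} applies to $u$. It shows that
$u^{-1}$ lies in $\Char(\cF)_{(p)}$ and is $\Z_{(p)}$-valued. By Proposition
\ref{propTT}, $Ef=u^{-1}\cdot TT^*f$. Both claims now follow from Lemma
\ref{lemT}(2) and (5), and the fact that $E$ fixes stable functions.
\end{proof}

\begin{corollary}\label{corunimodular}
The lattice $\Char(\cF)_{(p)}$ is an orthogonal direct summand of
$\Char(S)_{(p)}$, and its complement is preserved by all the $\psi^a$. In
particular, $\disc\Char(\cF)$ is prime to $p$.
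\end{corollary}

\begin{proof}
By Theorem \ref{thmaverage}(1), $E$ is a self-adjoint idempotent endomorphism of
$\Char(S)_{(p)}$ with image $\Char(\cF)_{(p)}$. It commutes with $\psi^a$,
because $x\mapsto x^a$ permutes the $\cF$-classes. The discriminants of the image
and of the kernel of $E$ lie in $\Z_{(p)}$. Their product is a unit, since
$\Char(S)$ has an orthonormal basis.
\end{proof}

The second part of the theorem gives a short proof of a known fact about class
sizes.

\begin{corollary}\label{corclass}
If $x\in S$ is fully centralised, then $|x^\cF|_p=[S:C_S(x)]$.
\end{corollary}

\begin{proof}
The set $x^\cF$ is a union of $S$-classes. Their sizes are powers of $p$, and
$|x^S|$ is the smallest of them, so $|x^S|$ divides $|x^\cF|$. On the other hand,
if $f$ is the indicator function of $x^S$, then $(Ef)(x)=|x^S|/|x^\cF|$. This
lies in $\Z_{(p)}$ by Theorem \ref{thmaverage}(2).
\end{proof}

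\section{The character table and the Cartan matrix}
\label{sMain}

Let $x_1,\dots,x_k$ be fully centralised representatives of the $\cF$-classes.
Put $c_j=|C_S(x_j)|$, and let $m_j$ be the prime-to-$p$ part of $|x_j^\cF|$. By
Corollary \ref{corclass},
\begin{equation}\label{eqweights}
  \frac{|x_j^\cF|}{|S|}=\frac{m_j}{c_j}.
\end{equation}

\begin{theorem}\label{thmmain}
For every saturated fusion system $\cF$,
$$
  |\det X(\cF)|^2=\prod_{j=1}^kc_j
  \qquad\text{and}\qquad
  \disc\Char(\cF)=\prod_{j=1}^km_j.
$$
\end{theorem}

\begin{proof}
By Corollary \ref{corgram} and \eqref{eqweights},
$$
  \frac{\disc\Char(\cF)}{\prod_jm_j}=\frac{|\det X(\cF)|^2}{\prod_jc_j}.
$$
The left-hand side is a unit of $\Z_{(p)}$ by Corollary \ref{corunimodular}. The
right-hand side is $p^t$ for some $t\in\Z$ by Corollary \ref{corgram}. So both
are equal to $1$.
\end{proof}

\begin{corollary}\label{corbasis}
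Let $\theta_1,\dots,\theta_k\in\Char(\cF)$ be linearly independent. The index of
their span in $\Char(\cF)$ is
$$
  |\det(\theta_i(x_j))|\cdot\prod_{j=1}^kc_j^{-1/2}.
$$
In particular, they form a basis if and only if
$|\det(\theta_i(x_j))|^2=\prod_jc_j$.
\end{corollary}

\begin{proof}
We have $(\theta_i(x_j))=B\cdot X(\cF)$ for an integer matrix $B$, and the index
is $|\det B|$.
\end{proof}

The formula for the discriminant can be refined as follows.

\begin{theorem}\label{thmcartan}
Let $\chi_1,\dots,\chi_k$ be a basis of $\Char(\cF)$. The cokernel of the Cartan
matrix $(\langle\chi_i,\chi_j\rangle)\colon\Z^k\to\Z^k$ is isomorphic to
$\bigoplus_{j=1}^k\Z/m_j\Z$.
\end{theorem}

\begin{proof}
Call the cokernel $D$. The $\cO$-bilinear extension of the inner product to
$\Char(\cF)\otimes\cO$ is
$$
  (f,g)\longmapsto\frac1{|S|}\sum_{x\in S}f(x)g(x^{-1}).
$$
By Lemma \ref{lemaway}, the indicator functions of the $\cF$-classes form an
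$\cO$-basis of this module. In that basis the Gram matrix is monomial, with
non-zero entries $m_j/c_j$. Each $c_j$ is a unit of $\cO$, so
$$
  D\otimes\cO\cong\bigoplus_j\cO/m_j\cO.
$$
The ring $\cO$ is free over $\Z[1/p]$ of rank $d=[\Q(\zeta):\Q]$, and $|D|$ is
prime to $p$. Hence $D^{d}\cong(\bigoplus_j\Z/m_j\Z)^{d}$ as abelian groups, and
the claim follows from the structure theorem for finite abelian groups.
\end{proof}

\section{Real-valued, rational and permutation characters}
\label{sRational}

For a proper subfield $K$, the discriminant of $\Char_K(\cF)$ may be divisible by
$p$, even when all fusion comes from $S$. We compute its $p$-part from the Galois
module structure of $\Char(\cF)\otimes\Z_p$.

Let $\Gamma$ be a finite abelian group, and put
$\epsilon_\Gamma=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. For a
$\Z_p\Gamma$-lattice $M$, define
$$
  d_\Gamma(M)=[\epsilon_\Gamma M:M^\Gamma],
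$$
the index being taken inside $M\otimes\Q_p$. This depends only on the isomorphism
class of $M$. For a permutation lattice $\Z_p[Y]$, the orbit sums form a basis of
the fixed points, and the orbit averages form a basis of the image of
$\epsilon_\Gamma$. So
\begin{equation}\label{eqperm}
  d_\Gamma(\Z_p[Y])=\prod_{O\in Y/\Gamma}|O|_p.
\end{equation}

\begin{lemma}\label{lemfixed}
If $M$ carries a unimodular $\Gamma$-invariant symmetric bilinear form, then
$\disc M^\Gamma$ equals $d_\Gamma(M)$ up to a unit of $\Z_p$.
\end{lemma}

\begin{proof}
The idempotent $\epsilon_\Gamma$ is self-adjoint, so it is the orthogonal
projection onto $M^\Gamma\otimes\Q_p$, and the form on this subspace is
non-degenerate. As $M/M^\Gamma$ is torsion-free, every linear form
$M^\Gamma\to\Z_p$ extends to $M$. By unimodularity, it is therefore given by
pairing with some $m\in M$, or equivalently with $\epsilon_\Gamma m$. So the dual
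lattice of $M^\Gamma$ is $\epsilon_\Gamma M$.
\end{proof}

\begin{lemma}\label{lemcyclic}
Let $\Gamma$ be cyclic, and let $M$ be a direct summand of a permutation
$\Z_p\Gamma$-lattice. Then $d_\Gamma(M)$ depends only on the character of $M$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Delta\times\Pi$, where $\Pi$ is the Sylow $p$-subgroup. Since
$\epsilon_\Delta\in\Z_p\Gamma$, we have $\epsilon_\Delta M=M^\Delta$ and
$d_\Gamma(M)=d_\Pi(M^\Delta)$. The $\Delta$-fixed points of a permutation lattice
$\Z_p[Y]$ form the permutation $\Z_p\Pi$-lattice on $Y/\Delta$. Thus $M^\Delta$
is a direct summand of a permutation $\Z_p\Pi$-lattice.

Transitive permutation lattices are cyclic modules over the local ring $\Z_p\Pi$,
so they are indecomposable. By the Krull--Schmidt theorem,
$M^\Delta\cong\Z_p[Z]$ for some $\Pi$-set $Z$. As $\Pi$ is cyclic, $Z$ is
determined up to isomorphism by its permutation character, and this is determined
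by the character of $M$.
\end{proof}

\begin{theorem}\label{thmK}
Let $\cF$ be saturated, and let $K\subseteq\Q(\zeta)$ be a subfield such that
$\Gamma=\Gal(\Q(\zeta)/K)$ is cyclic. Let $x_1,\dots,x_r$ be fully centralised
representatives of the $K$-classes. Then
$$
  |\det X_K(\cF)|^2=\prod_{j=1}^r|C_S(x_j)|.
$$
\end{theorem}

\begin{proof}
Let $\Gamma$ act on $M=\Char(\cF)\otimes\Z_p$ through the operators $\psi^a$, so
that $M^\Gamma=\Char_K(\cF)\otimes\Z_p$. By Corollary \ref{corunimodular}, $M$ is
unimodular and is a direct summand of the permutation lattice $\Z_p[\Irr(S)]$. By
Lemma \ref{lemaway}, its character is the permutation character of $\Gamma$ on
the set of $\cF$-classes.

Suppose that the $K$-class $L_j$ of $x_j$ consists of $n_j$ different
$\cF$-classes. Lemmas \ref{lemfixed} and \ref{lemcyclic}, together with
\eqref{eqperm}, give
$$
  (\disc\Char_K(\cF))_p=d_\Gamma(M)=\prod_{j=1}^r(n_j)_p.
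$$
The $\cF$-classes in $L_j$ all have the same size, so by Corollary
\ref{corclass},
$$
  \Bigl(\frac{|L_j|}{|S|}\Bigr)_p=\frac{(n_j)_p}{|C_S(x_j)|}.
$$
The theorem follows on taking $p$-parts in Corollary \ref{corgram}.
\end{proof}

\begin{remark}\label{remtwo}
If $\Gamma$ is not cyclic, then $p=2$ and $\Gamma$ is a $2$-group. The
Krull--Schmidt argument in Lemma \ref{lemcyclic} still shows that
$M\cong\Z_2[Y]$ for some $\Gamma$-set $Y$. The proof above then gives
$$
  |\det X_K(\cF)|^2=\frac{\prod_{O\in Y/\Gamma}|O|}{\prod_jn_j}\,
  \prod_{j=1}^r|C_S(x_j)|.
$$
The first factor need not be $1$; see Example \ref{extwo}.
\end{remark}

We now take $K=\Q$. The $\Q$-classes correspond to the $\cF$-conjugacy classes of
cyclic subgroups of $S$.

Recall that a virtual $S$-set $Y$ is \emph{stable} if its marks $|Y^P|$ are
constant on $\cF$-conjugacy classes of subgroups. The stable virtual $S$-sets
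form a subring $B(\cF)$ of the Burnside ring of $S$. Let $\Perm(\cF)$ be the
image of $B(\cF)$ in $\Char(\cF)$, and let $R_\Q(\cF)$ be the ring of stable
characters of virtual $\Q S$-representations. The Ritter--Segal theorem
\cite{Ritter,Segal} says that every rational representation of a $p$-group is a
virtual permutation representation. It extends to fusion systems as follows; the
$p$-local version is due to Reeh and Yal\c{c}\i n \cite{RY}.

\begin{proposition}\label{propRS}
We have $\Perm(\cF)=R_\Q(\cF)$. If $p$ is odd, then both rings are equal to
$\Char_\Q(\cF)$.
\end{proposition}

\begin{proof}
Let $\chi\in R_\Q(\cF)$. The cokernel of the mark homomorphism of $S$ is killed
by $|S|$. So there is a virtual $S$-set with mark $|S|\chi(x)$ at each cyclic
subgroup $\langle x\rangle$ and mark $0$ at every other subgroup. It is stable,
whence $|S|\chi\in\Perm(\cF)$.

By the Ritter--Segal theorem, $\chi$ is the character of some virtual $S$-set
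$Y$. By Proposition \ref{propbiset}(b), both $\Omega\times_SY$ and $\Omega/S$ lie
in $B(\cF)$. Their characters are $T\chi=\chi\cdot T\triv$ and $T\triv$,
respectively. Every mark of $\Omega/S$ is congruent to $n$ modulo $p$, so
multiplication by $\Omega/S$ on $B(\cF)$ has determinant $b$ prime to $p$. Hence
there is $Z\in B(\cF)$ with $Z\cdot(\Omega/S)=b$. The stable virtual set
$Z\cdot(\Omega\times_SY)$ has character $b\chi$. As $b$ and $|S|$ are coprime,
$\chi\in\Perm(\cF)$. The reverse inclusion is clear.

The last claim holds because all Schur indices of a $p$-group of odd order are
equal to $1$ \cite{Roq}.
\end{proof}

For each fully normalised subgroup $P\le S$, Reeh \cite{ReehM} constructed a
stable $S$-set $\alpha_P$, which plays the role of the transitive set $S/P$. Its
mark at $P$ is $[N_S(P):P]$, and its mark at $Q$ is zero unless $Q$ is
$\cF$-conjugate to a subgroup of $P$. The next result is a quantitative form of
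Artin's induction theorem for $\cF$.

\begin{corollary}\label{corartin}
Let $p$ be odd, and let $C$ run over fully normalised representatives of the
$\cF$-classes of cyclic subgroups of $S$. Then $\prod_C|C_S(C)|$ is a perfect
square, and the characters of the sets $\alpha_C$ span a subgroup of
$\Perm(\cF)$ of index
$$
  \prod_C\frac{[N_S(C):C]}{|C_S(C)|^{1/2}}.
$$
\end{corollary}

\begin{proof}
In a saturated fusion system, fully normalised subgroups are fully centralised.
So by Theorem \ref{thmK}, the integer matrix $X_\Q(\cF)$ has determinant
$\pm\prod_C|C_S(C)|^{1/2}$. By Proposition \ref{propRS}, its rows are the values
of a basis of $\Perm(\cF)$. If the subgroups $C$ are ordered by size, then the
table of the characters of the $\alpha_C$ is triangular, with diagonal entries
$[N_S(C):C]$. The index is the quotient of the absolute values of the two
determinants.
\end{proof}

\section{Examples: $D_8$, $C_8$ and $C_4\circ D_{16}$}
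\label{sExamples}

\begin{example}
Let $\cF$ be the fusion system of $A_6$ on $S=D_8$. Its classes consist of the
elements of order $1$, $2$ and $4$. They have sizes $1,5,2$, and
$(c_1,c_2,c_3)=(8,8,4)$. Consider the trivial character, the character of $D_8$
as a group of rotations of $3$-space, and the regular character. All three are
stable, and their table is
$$
  \begin{pmatrix}1&1&1\\3&-1&1\\8&0&0\end{pmatrix}.
$$
Its determinant is $16$, and $16^2=8\cdot8\cdot4$, so they form a basis of
$\Char(\cF)$. The Cartan matrix has cokernel $\Z/5\Z$. The operator $E$ sends the
$2$-dimensional irreducible character of $D_8$ to the function with values
$(2,-\frac25,0)$, so denominators prime to $p$ do occur in Theorem
\ref{intro2}.
\end{example}

\begin{example}
Theorem \ref{thmmain} fails without saturation. Let $S=\langle g\rangle$ be
cyclic of order $8$, and let $\cF$ be generated by inversion on
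$\langle g^2\rangle$. There are seven $\cF$-classes, namely $\{g^2,g^{-2}\}$ and
six singletons. Let $\lambda$ be a faithful linear character of $S$. A virtual
character $\sum_j a_j\lambda^j$ is stable exactly when $a_1-a_3+a_5-a_7=0$. Thus
$\Char(\cF)$ is the orthogonal complement of a primitive vector of norm $4$ in
$\Z^8$, and has discriminant $4$. Corollary \ref{corgram} gives
$$
  |\det X(\cF)|^2=2\cdot8^7,
$$
whereas the product of the centraliser orders is $8^7$.
\end{example}

\begin{example}\label{extwo}
Theorem \ref{thmK} can fail for a non-cyclic Galois group, even when all fusion
comes from $S$. Let $S$ be the central product of $\langle c\rangle\cong C_4$ and
$\langle r,s\rangle\cong D_{16}$, where $r$ has order $8$, $s$ is a reflection
and $c^2=r^4$. Its eleven $\Q$-classes are as follows:
$$
\begin{array}{c|c|c|c}
  \text{representatives }x & 1,\ c^2,\ c & r,\ r^2,\ cr,\ cr^2 & s,\ sr,\ cs,\ csr\\ \hline
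  |C_S(x)| & 32 & 16 & 8
\end{array}
$$
The product of the centraliser orders is $2^{43}$. This is not a square, so it
cannot equal $|\det X_\Q(\cF)|^2$.

Here $\Gal(\Q(\zeta)/\Q)\cong C_2\times C_2$. Its non-trivial orbits on conjugacy
classes are those of $c$, $r$ and $cr$, each of length $2$. Its only non-trivial
orbit on $\Irr(S)$ consists of the four faithful characters. So Remark
\ref{remtwo} gives $|\det X_\Q(\cF)|^2=2^{42}$.
\end{example}

\end{document}
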